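\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ht}{\hat{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill $\square$\medskip}
\begin{document}
\title{Moonshine on the Green ring: the exact range of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a subring of $\C$ and $G$ a subgroup of the Monster. A
homomorphism from the Green ring of $RG$ to $\C$ turns the self-dual
integral form of the moonshine module into a $q$-series, and Carnahan
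and Urano conjectured that this series is always a Hauptmodul. We show
that their conjecture holds over $R$ if and only if every prime
$p\leq 19$ is a unit of $R$. In that case we find all the series: they
are the McKay--Thompson series and at most two further Hauptmoduln,
$58a$ and $82a$.
\end{abstract}

\section{Introduction}
This paper concerns the form taken by monstrous moonshine when
characters are replaced by homomorphisms from a Green ring. Throughout,
$\M$ is the Monster and $V=\bigoplus_{n\geq0}V_n$ is the self-dual
$\Z$-form of the moonshine module constructed by Carnahan~\cite{Ca}.

For a commutative ring $R$ and a subgroup $G$ of $\M$, let $A(RG)$ be
the Green ring of $RG$-lattices. A ring homomorphism
$\phi:A(RG)\to\C$ is called a species, and it gives a series
$$T_\phi=\sum_{n\geq0}\phi(V_n\otimes R)\,q^{n-1},
\qquad q=e^{2\pi i\tau}.$$
When $R=\C$ the species are the traces of elements $h$ of $G$, and we
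recover the McKay--Thompson series $T_h$. When a prime dividing $|G|$ is
not a unit of $R$, lattices are not determined by their characters and
there are more species. Carnahan and Urano~\cite[Conjecture 1.1]{CU}
conjectured that $T_\phi$ is a Hauptmodul for every subring $R$ of $\C$,
every $G$ and every $\phi$.

For $R=\C$ this is the Conway--Norton conjecture~\cite{CN}, proved by
Borcherds~\cite{B92}. Modular moonshine~\cite{BR,B98,B99,Ca} covers
$R=\Z_p$ when $G$ is generated by an element of order $p$ and a
commuting $p'$-element. In~\cite{CU} the conjecture is proved for cyclic
groups of type $4A$, and there is a partial result for type $6A$.

Here we determine the rings over which the conjecture holds for all $G$.
They are those in which $2,3,5,7,11,13,17$ and $19$ are units
(Theorem~\ref{main}). The Sylow $p$-subgroups of $\M$ are cyclic for
$p\geq17$, so cyclicity is necessary but not quite sufficient.

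The positive half requires the action of the whole normalizer of a
subgroup of order $p$ on its Tate cohomology, whereas modular moonshine
gives only the action of the centralizer. We obtain this action in
Section~3. For $p=29$ and $p=41$ it produces Hauptmoduln which are not
McKay--Thompson series. In Section~4 we show that for $p=17$ and $p=19$
it produces series which are not Hauptmoduln. Section~5 deals with
$5\leq p\leq13$ and Section~6 with $p=2,3$. We pass to arbitrary rings in
Section~7.

Our plan comes from the theorem of Bryant and Johnson~\cite{BJ} that the
Adams operations on a modular Green ring are periodic exactly when the
Sylow $p$-subgroups are cyclic. In the cyclic case they reduce to
extensions of $p$-groups by cyclic groups, and use recurrences coming
from Newton's formula to extend agreement from finitely many terms to
all terms. In the non-cyclic case they find infinitely many Heller
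translates in tensor powers. We do the first in Sections~3 and~7 and the
second in Section~6. Our recurrences, and the idea that they can
determine a series although some replication formulae are missing, are
due to Borcherds~\cite{B98}; see also~\cite{CU}. The use of almost split
sequences in Section~6 follows Craven~\cite{Cr}. Galois conjugates of
Hauptmoduln, which we use in Section~5, were studied by Cummins and
Gannon~\cite{CG}.

\section{Preliminaries}
An $RG$-lattice is an $RG$-module which is finitely generated and
projective over $R$. The conjecture in \cite{CU} is phrased for a
certain subring of the Green ring containing the $V_n\otimes R$. Our
positive result holds for every such subring, and our counterexamples
are defined on all of $A(RG)$, so the choice does not matter.

As in \cite{CU}, a Hauptmodul is a holomorphic function $f=q^{-1}+O(q)$
on the upper half-plane which generates the function field of a discrete
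group $\Gamma_f\leq SL_2(\mathbb{R})$ containing some $\Gamma_0(M)$.
Such a group is commensurable with $SL_2(\Z)$, so there are only
countably many Hauptmoduln. The poles of $f$ are the cusps in
$\Gamma_f\infty$.

Until Section~7 we fix a prime $p$, write $V_n$ for $V_n\otimes\Z_p$,
and put $K=\overline{\mathbb{F}}_p$. For $g$ of order $p$ we write
$\Ht^i(g,L)$ for the Tate cohomology of $\langle g\rangle$ with
coefficients in $L$, with scalars extended to $K$. Facts about
particular finite groups and their characters are taken from
\cite{At,Mod,Web,Wi}, and coefficients of McKay--Thompson series
from~\cite{CN}. We need the following part of modular moonshine.

\begin{proposition}[\cite{BR,B98,B99,Ca}]\label{mm}
Let $g\in\M$ have odd prime order $p$. The graded Brauer character of a
$p'$-element $h\in C_\M(g)$ on $\Ht^0(g,V)-\Ht^1(g,V)$ is $T_{gh}$. If
$p\geq17$, or $g$ has type $11A$ or $13A$, then $\Ht^1(g,V)=0$. If $g$
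has type $5B$ or $7B$ then $C_\M(g)$ is a split extension of a $p$-group
by $2.J_2$ or $2.A_7$, and the central involution of the latter group
acts as $(-1)^i$ on $\Ht^i(g,V)$.
\end{proposition}

\begin{lemma}\label{tate}
Let $\langle g\rangle$ be a normal subgroup of $G$ of odd prime order
$p$, and let $\theta$ be a species of $A(K[G/\langle g\rangle])$. Put
$\varepsilon=\Ht^2(g,\Z_p)$ and choose $\alpha\in\C$ with
$\alpha^2\theta(\varepsilon)=1$. Then
$\phi(L)=\theta(\Ht^0(g,L))+\alpha\,\theta(\Ht^1(g,L))$ defines a
species of $A(\Z_pG)$.
\end{lemma}

\pf Omit $g$ from the notation. Cup products give $G$-equivariant maps
\begin{align*}
(\Ht^0L\otimes\Ht^0L')\oplus(\Ht^1L\otimes\Ht^{-1}L')
 &\to\Ht^0(L\otimes L'),\\
(\Ht^0L\otimes\Ht^1L')\oplus(\Ht^1L\otimes\Ht^0L')
 &\to\Ht^1(L\otimes L').
\end{align*}
They are bijective, as one checks on the three indecomposable
$\Z_p\langle g\rangle$-lattices (compare \cite[Corollary 2.2]{B98}).
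Since $\Ht^1L'\cong\Ht^{-1}L'\otimes\varepsilon$, the map $\phi$ is
multiplicative. \epf

The Virasoro algebra acts on $V$ with central charge $24$, and commutes
with $\M$. For $p\geq5$ the conformal vector has unit norm $12$, and
$L_1L_{-1}=4$ on $V_2$. For $p\geq17$ the eigenvalues $6,10$ and
$8,14,18$ of $L_1L_{-1}$ on $V_3$ and $V_4$ are units. Thus there are
orthogonal decompositions of $\Z_p\M$-lattices
\begin{equation}\label{vir}
\begin{array}{lll}
V_2\cong\Z_p\oplus X_2,&V_3\cong V_2\oplus X_3&(p\geq5),\\
V_4\cong V_3\oplus Y_4,&V_5\cong V_4\oplus Y_5&(p\geq17),
\end{array}
\end{equation}
where $Y_n$ is the kernel of $L_1$ on $V_n$. If $v$ is primary of weight
$n$ then $L_{-2}v-\frac{3}{4n+2}L_{-1}^2v$ is killed by $L_1$. Its norm
is that of $v$ times $82/5$ for $n=2$, and times $141/7$ for $n=3$. The
vacuum gives an invariant vector of norm $24\cdot142/10$ in $Y_4$. Hence
$Y_4\cong\Z_p\oplus X_2\oplus X_4$ orthogonally for $17\leq p\leq31$,
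the lattice $Y_4$ has a summand $\Z_p$ for $p=41$, and $Y_5$ has a
summand $X_3$ for $p=17,19$. The lattices $X_2,X_3,X_4$ afford the
irreducible characters of degrees $196883$, $21296876$ and $842609326$.

For $f=q^{-1}+\sum_{k\geq1}c_kq^k$ put $S_f(q)=\sum_k kc_kq^{k+1}$. Also
put $\rho_x=e^{-2\pi/\sqrt{x}}$ for $x>0$, and $\rho_0=0$.

\begin{lemma}\label{fricke}
Let $f$ be a Hauptmodul with real coefficients, and suppose that
$S_f(\rho_a)<1<S_f(\rho_b)$, where $0\leq a<b$. Then
$\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)\in\Gamma_f$
for some integer $N$ with $a<N<b$.
\end{lemma}

\pf With $q=e^{-2\pi y}$ we have
\begin{equation}\label{deriv}
\frac{d}{dy}f(iy)=2\pi q^{-1}(1-S_f(q)).
\end{equation}
So $f'$ has a zero of odd order at $i/\sqrt N$ for some real $N$ with
$a<N<b$. The stabilizer of this point in $\Gamma_f/\{\pm1\}$ has even
order, and therefore contains $\tau\mapsto-1/(N\tau)$. Conjugating
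$\tau\mapsto\tau-1$ by this involution gives the stated matrix. Every
element of $\Gamma_f$ has a power in $SL_2(\Z)$. Applying this to the
stated matrix shows that $N$ is rational. Applying it to the product
with $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, which
has trace $N+2$, shows that $N$ is an algebraic integer. \epf

\section{The action of the normalizer for $p\geq17$}
In this section $g\in\M$ has prime order $p\geq17$, so that
$\langle g\rangle$ is a Sylow subgroup. Put
$\bar N=N_\M(\langle g\rangle)/\langle g\rangle$ and
$\bar C=C_\M(g)/\langle g\rangle$. Then $\bar N$ is a $p'$-group,
$\bar N/\bar C$ is cyclic, and $\bar N$ has a central cyclic subgroup
$Z$ of order $(p-1)/2$ with $Z\cap\bar C=1$. The subgroup
$Z\times\bar C$ has index $2$ for $p=17,19,29,41$, and index $1$
otherwise. The table gives $H=\bar N/Z$ and the first coefficients of
$T_g=q^{-1}+\sum d_kq^k$.
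$$\begin{array}{c|c|c|rrrrrrrrrr}
p&\bar C&H&d_1&d_2&d_3&d_4&d_5&d_6&d_7&d_8&d_9&d_{10}\\ \hline
17&L_2(7)&PGL_2(7)&7&14&29&50&92&148&246&386&603&904\\
19&A_5&S_5&6&10&21&36&61&96&156&232&357&522\\
23&S_4&S_4&4&7&13&19&33&47&74&106&154&214\\
29&C_3&S_3&3&4&7&10&17&22&32&44&62&80\\
31&S_3&S_3&3&3&6&9&13&18&27&34&48&63\\
41&1&C_2&2&2&3&4&7&8&11&14&19&22\\
47&C_2&C_2&1&2&3&3&5&5&8&9&12&14\\
59&1&1&1&1&2&2&3&3&4&5&6&7\\
71&1&1&1&1&1&1&2&2&3&3&4&4
\end{array}$$

Let $W_k=\Ht^0(g,V_{k+1})$. This is a $K\bar N$-module of dimension
$d_k$ with a non-degenerate invariant symmetric form. For $t\in\bar N$
let $f_t$ be the graded Brauer character of $t$ on $\Ht^0(g,V)$. Its
coefficients are real, and $f_t$ is of the form $T_\phi$ by
Lemma~\ref{tate}. The series $f_{t^d}$ is obtained from it by the $d$th
Adams operation.

As $\Ht^1(g,V)=0$, the $V_n$ are $p$-permutation lattices, and on such
lattices $\Ht^0(g,-)$ is the Brauer construction. By the
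Green--Brou\'e correspondence~\cite{Br}, each module
$Q_i=\Ht^0(g,X_i)$ is zero or simple, and those that are not zero are
non-trivial and pairwise non-isomorphic.

\begin{lemma}\label{start}
The group $Z$ acts trivially on $W_1$, $W_2$ and $W_3$.
\end{lemma}

\pf By \eqref{vir} and the remarks after it, these modules are sums of
simple modules with non-degenerate invariant symmetric forms. (For
$p\geq41$ we use $\dim\Ht^0(g,Y_4)=d_3-d_2\leq1$.) On such a simple
module $Z$ acts by $\pm1$, which suffices if $|Z|$ is odd.

Let $p=17$, $29$ or $41$. The simple module has the form
$U\otimes\lambda$, where $U$ is a simple $KH$-module and $\lambda$ is a
linear character of $\bar N/\bar C$. All simple $KH$-modules are
orthogonal. If $\lambda^2=1$ then $\lambda$ is trivial on $Z$, as
required. Otherwise $\lambda^2$ is the sign character of $H$, and $U$ is
fixed by tensoring with it. For our three groups this forces the
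restriction of $U$ to $\bar C$ to be $U_0\oplus U_0^*$, with $U_0$
simple and not self-dual. The $\bar C$-invariant symmetric form on $U$
is then unique up to a scalar, and it is $H$-invariant. So it is not
invariant on $U\otimes\lambda$, a contradiction. \epf

Write $U_m(\sum c_kq^k)=\sum c_{mk}q^k$ and $\cK=\C[[q^p]]$. Given series
$f=f^{(1)},f^{(2)},f^{(3)},f^{(4)}$, define
$$F_m=\sum_{d\mid m}\frac1d\,(U_{m/d}f^{(d)})(q^d),\qquad
P=\exp\Bigl(-\sum_{m=1}^4F_mr^m\Bigr)\bmod r^5 .$$

\begin{lemma}\label{quasi}
If $f^{(d)}=f_{t^d}$ for $1\leq d\leq4$, then the coefficients of
$r^2,r^3,r^4$ in $P$ belong to $\cK$.
\end{lemma}

\pf Let $\mathfrak e$ be the positive part of the $\Z_p$-form of the
monster Lie algebra. For $0<a<p$ its component of degree $(a,b)$ is
isomorphic to $V_{ab+1}$ as a $\Z_p\M$-lattice. For $m<p$ the Laplacian
of the complex $\Lambda^*(\mathfrak e)$ acts in degree $(m,n)$ as
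multiplication by $(m-1)n$. (See \cite[Section 3]{B98}, with
\cite{B99,CU}.) So if $2\leq m\leq4$ and $p\nmid n$, the part of degree
$(m,n)$ is a split exact complex of $\Z_p\M$-lattices. The functor
$\Ht^0(g,-)$ commutes with tensor products of $p$-permutation lattices,
and so with $\Lambda^i$ for $i<p$. Apply it and take the alternating sum
of the Brauer characters of $t$. By Newton's formula, the result is the
coefficient of $r^mq^n$ in $P$. \epf

Write $c_k,c_k',c_k''$ for the coefficients of $f_t,f_{t^2},f_{t^3}$.
The coefficients of $r^mq^n$ with $2\leq m\leq4$ and $1\leq n\leq8$
vanish for all $t$. This gives the usual first replication formulae
(compare \cite[Section 9]{B92}):
\begin{equation}\label{low}
\begin{aligned}
c_4&=c_3+\tfrac12(c_1^2-c_1'),\qquad c_6=c_4+c_1c_2,\\
c_7&=c_6+c_1c_4+c_2c_4+c_1'c_2-c_1c_5-\tfrac12(c_3^2-c_3'),\\
c_8&=c_5+c_1c_3+\tfrac12(c_2^2-c_2'),\qquad c_{10}=c_6+c_1c_4+c_2c_3,\\
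c_9&=c_5+c_2^2+c_1c_3+\tfrac13(c_1^3-c_1''),\\
c_9&=c_7+c_1c_5+c_1'c_4+c_2c_6-c_1c_7-c_3c_5
 +\tfrac12(c_4^2+c_4'+c_3^2-c_3').
\end{aligned}
\end{equation}
After $c_7$ is eliminated, the two formulae for $c_9$ give a linear
equation for $c_5$ with leading coefficient $1+c_3-c_1^2$.

We shall compare $f_t$ with a \emph{model} $f$. The first model is
$T_g$, with $f^{(d)}=T_g$ for $d\leq4$. For $p=29$ and $p=41$ there is a
second model, namely
$$T_{58a}(\tau)=\sqrt{T_g(2\tau)+2},\qquad
T_{82a}(\tau)=\sqrt{T_g(2\tau)},$$
respectively, with $f^{(2)}=f^{(4)}=T_g$ and $f^{(3)}=f$. These two
functions are Hauptmoduln and are completely replicable with the
replicates just given \cite{ACMS,FMN}; they are not McKay--Thompson
series. Replicability says that for each model
$f=q^{-1}+\sum c_kq^k$ we have
\begin{equation}\label{model}
P=1-fr+c_1r^2+c_2r^3+c_3r^4 .
\end{equation}
In particular the models satisfy \eqref{low}. We write
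$f=q^{-1}\Phi(q^2)+\Psi(q^2)$. The next lemma describes the first place
at which $f_t$ can differ from a model.

\begin{lemma}\label{first}
Let $f$ be a model, and suppose that $\delta=f_t-f=\sum\delta_jq^j$ has
order $k\geq4$, with $k\neq5$. Suppose also that
$f_{t^d}\equiv f^{(d)}\bmod q^k$ for $d\leq4$. Then $k$ is odd. Write
the odd part of $\delta$ as $\delta_kq^ku(q^2)$, with
$u(x)=\sum u_ix^i$. Then, for some $\beta,\gamma\in\C$, one of the
following holds modulo $x^9$:
$$\begin{array}{ll}
{\rm(a)}&\Phi u=1,\\
{\rm(b)}&\Phi u=x\,(f(x)+\gamma),\\
{\rm(c)}&\Phi u+x^2\Psi=x^2\,(f(x)^2+\beta f(x)+\gamma).
\end{array}$$
Moreover, either $u_1=u_4=u_7=0$ or $u_2=u_5=u_8=0$.
\end{lemma}

\pf The series $P$ belonging to $f_t$ is the product of \eqref{model}
and a series $1-\sum_mE_mr^m$. Since $U_2\delta$ has order at least
$k/2$, expanding the exponential gives
$$E_1=\delta,\qquad E_2=U_2\delta+O(q^{2k}),\qquad
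E_m=U_m\delta+O(q^k)\quad(m=3,4).$$
By Lemma~\ref{quasi},
\begin{align*}
U_2\delta-f\delta&\in\cK+O(q^{2k}),\\
U_3\delta-fU_2\delta&\in\cK+O(q^{k}),\\
U_4\delta-fU_3\delta+c_1U_2\delta&\in\cK+O(q^{k-1}).
\end{align*}
These relations are linear in $\delta$, so we may divide $\delta$ by
$\delta_k$. Applying $U_2$ to the first gives
$U_4\delta-U_2(f\delta)\in\cK+O(q^k)$. Hence there are $a,b,c\in\cK$
such that
\begin{align}
U_2\delta&=a+O(q^{k-1}),\label{ea}\\
U_3\delta&=fa+b+O(q^{k-2}),\label{eb}\\
U_2(f\delta)&=f^2a+fb+c+O(q^{k-3}).\label{ec}
\end{align}
The orders of $f^2a$, $fb$ and $c$, when finite, are congruent to $-2$,
$-1$ and $0$ modulo $p$. So the order of their sum is the least of them.

If $k$ is even then $a$ has order $k/2$, and the right side of
\eqref{ec} has order at most $k/2-2$. The left side has order at least
$k/2$, a contradiction. So $k$ is odd and $k\geq7$.

The left side of \eqref{ec} now has order $(k-1)/2<k-3$ and leading
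coefficient $1$. Thus $\nu=(k-1)/2+e$ is a multiple of $p$ for some
$e\in\{0,1,2\}$, and so $k\geq2p-3\geq31$. Also $f^2a$, $fb$ and $c$ all
have order at least $(k-1)/2$. Modulo $q^{\nu+p}$ we may therefore write
$a=\alpha q^\nu$, $b=\beta q^\nu$ and $c=\gamma q^\nu$. Here
$(\alpha,\beta,\gamma)=(0,0,1)$ if $e=0$, while $(\alpha,\beta)=(0,1)$
if $e=1$, and $\alpha=1$ if $e=2$. By \eqref{ea},
$$U_2(f\delta)=q^{(k-1)/2}\Phi(q)u(q)+\Psi(q)a(q)+O(q^{k-1}).$$
Substituting in \eqref{ec} and dividing by $q^{(k-1)/2}$ gives (a), (b)
or (c), because $p-2$ and $(k-5)/2$ are both at least $9$.

Finally, $fa$ and $b$ have order at least $(k+1)/2$. So \eqref{eb} gives
$\delta_j=0$ whenever $3\mid j$ and $j<3(k+1)/2$. This range includes
all $j\leq k+16$. Hence $3\nmid k$, and $u_i=0$ whenever $i\leq8$ and
$i\equiv k\bmod 3$. \epf

\begin{theorem}\label{normalizer}
Let $g\in\M$ have prime order $p\geq17$.

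\noindent{\rm(i)} The group $Z$ acts trivially on $\Ht^0(g,V)$. Hence
$f_t$ is a McKay--Thompson series for all $t\in Z\times\bar C$.

\noindent{\rm(ii)} Let $t\in\bar N$ lie outside $Z\times\bar C$. If
$p=29$ then $f_t=T_{58a}$, and if $p=41$ then $f_t=T_{82a}$.
\end{theorem}

\pf (i) Suppose not. Let $k$ be least such that some $t\in Z$ acts
non-trivially on $W_k$, and put $\delta=f_t-T_g$. Then $k\geq4$ by
Lemma~\ref{start}, and $\delta_j\leq0$ for all $j$. If $k=5$ then
\eqref{low} gives $\delta_7=-d_1\delta_5>0$, which is impossible. So
Lemma~\ref{first} applies, and $u_i\geq0$ for all $i$. Here
$\Phi=1+d_1x+d_3x^2+\cdots$ and $\Psi=d_2x+d_4x^2+\cdots$.

In case (a) the coefficient of $x$ gives $u_1+d_1=0$. In case (b) the
coefficient of $x^3$ gives $d_5\leq d_2$. In case (c) the coefficient of
$x$ gives $\beta=u_1+d_1$. The coefficient of $x^3$ in $T_g(x)^2$ is
$2d_6$, so the coefficient of $x^5$ in (c) gives
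$$d_9+d_7u_1+d_6\leq2d_6+d_3(u_1+d_1).$$
But the table shows that $d_1>0$, $d_5>d_2$, $d_7\geq d_3$ and
$d_9>d_6+d_1d_3$. So each case is impossible. The last assertion follows
from Proposition~\ref{mm}.

(ii) By (i), $t$ acts as an involution, so $f_{t^2}=f_{t^4}=T_g$ and
$f_{t^3}=f_t$. For $p=29$ the modules $Q_2,Q_3,Q_4$ have dimensions
$2,1,0$. Thus $Q_2$ is the two-dimensional simple module of $S_3$, $Q_3$
is the sign module, and $(c_1,c_2,c_3)=(1,0,1)$. For $p=41$ the module
$Q_2$ is the sign module, $Q_3=0$, and $\Ht^0(g,Y_4)$ is trivial of
dimension one. Thus $(c_1,c_2,c_3)=(0,0,1)$. The second model has
$\Psi=0$ and
$$\Phi=\begin{cases}
1+x+x^2+x^3+2x^4+2x^5+4x^6+3x^7+5x^8+\cdots&(p=29),\\
1+x^2+x^3+x^4+x^5+2x^6+2x^7+2x^8+\cdots&(p=41).
\end{cases}$$
So $f_t$ agrees with it as far as $q^3$. Since $1+c_3-c_1^2\neq0$, they
agree as far as $q^5$, by \eqref{low}. If they are not equal then
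Lemma~\ref{first} applies. Solving (a), (b) and (c) for $u$, with
$f(x)=x^{-1}\Phi(x^2)$, gives the following values.
$$\begin{array}{cc|c|c}
p&&(u_1,u_4,u_7)&(u_2,u_5,u_8)\\ \hline
29&{\rm(a)}&(-1,\,-1,\,3)&(0,\,1,\,-2)\\
&{\rm(b)}&(\gamma-1,\,0,\,3-2\gamma)&(1-\gamma,\,-\gamma,\,3\gamma-3)\\
&{\rm(c)}&(\beta-1,\,2-\beta,\,1-2\beta+\gamma)&
 (2-\beta+\gamma,\,-2,\,3\beta-2\gamma-2)\\ \hline
41&{\rm(a)}&(0,\,0,\,-1)&(-1,\,1,\,0)\\
&{\rm(b)}&(\gamma,\,1-\gamma,\,-2)&(-1,\,1,\,-\gamma)\\
&{\rm(c)}&(\beta,\,2-\beta-\gamma,\,\gamma-3)&
 (\gamma-1,\,1+\beta-\gamma,\,1-2\beta)
\end{array}$$
None of these triples is zero for any $\beta,\gamma$. This contradicts
Lemma~\ref{first}. \epf

\section{The primes $17$ and $19$}
We keep the notation of Section~3. By Theorem~\ref{normalizer} we may
regard $t$ as an element of $H$. Put $s=\sqrt2$.

\begin{lemma}\label{coeffs}
For $p=17$ there is an element $t\in PGL_2(7)$ of order $8$ for which
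$c_1,\dots,c_{10}$ are
$$1+s,\ 2+s,\ 3+2s,\ 4+3s,\ 6+4s,\ 8+6s,\ 12+8s,\ 16+11s,\ 21+15s,\
28+20s.$$
For $p=19$ and $t\in S_5$ of order $6$ they are
$2,3,4,6,9,12,16,21,28,36$.
\end{lemma}

\pf By Section~2 we have
$$W_1=K\oplus Q_2,\qquad W_2=W_1\oplus Q_3,\qquad
W_3=W_2\oplus K\oplus Q_2\oplus Q_4.$$
The first formula of \eqref{low} says that
$W_4\cong W_3\oplus\Lambda^2W_1$. As $X_3$ is a summand of $Y_5$, it
follows that $Q_3$ is a summand of $Q_2\oplus\Lambda^2Q_2$.

Let $p=17$. The simple modules $Q_2,Q_3,Q_4$ have dimensions $6,7,8$.
An involution of $L_2(7)$ has trace $2$ on $Q_2$, since
$T_{34A}=q^{-1}+3q+\cdots$. So $Q_2$ has the values $\pm s$ on the two
classes of elements of order $8$, and we choose $t$ with value $s$. Then
$t$ has trace $1$ on the $7$-dimensional summand of $\Lambda^2Q_2$, and
trace $0$ on each simple module of dimension $8$. This gives
$c_1,c_2,c_3$. In the same way $(c_1',\dots,c_4')=(1,0,1,0)$ and
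$c_1''=1-s$.

Let $p=19$. Now the dimensions are $5,4,5$. Transpositions and elements
of order $6$ have a common trace $\epsilon=\pm1$ on $Q_2$. They have
trace $-\epsilon$ on $Q_4$, because $Q_4\not\cong Q_2$. On the
$4$-dimensional summand of $\Lambda^2Q_2$ their traces are $-2$ and $1$,
respectively. If $\epsilon=-1$ then a transposition has
$(c_1,c_2,c_3)=(0,-2,-1)$, with $c_k'=d_k$ and $c_1''=0$. The last two
formulae of \eqref{low} then read $c_9=c_5+4$ and $c_9=c_5+2$. Hence
$\epsilon=1$. For $t$ of order $6$ we obtain $(c_1,c_2,c_3)=(2,3,4)$,
$(c_1',\dots,c_4')=(0,1,0,0)$ and $c_1''=2$.

In both cases $1+c_3-c_1^2=1$, and \eqref{low} gives the other
coefficients. \epf

\begin{theorem}\label{t17}
For $p=17$ and $p=19$ the series $f=f_t$ of Lemma~\ref{coeffs} is not a
Hauptmodul.
\end{theorem}

\pf We have $|c_k|\leq d_k$ for all $k$, and $c_1<d_1$. Since $T_g$ is
invariant under $\tau\mapsto-1/(p\tau)$, equation \eqref{deriv} gives
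$$S_{T_g}(\rho_p)=1,\qquad
S_{T_g}(\rho)=1+2\rho^{-1}(1-S_{T_g}(\rho^2)),\quad
\text{where }\rho=\rho_{2p}.$$
In particular $S_f(\rho_p)<1$. Let $A$, $B$ and $C$ be the sums of the
first ten terms of $S_f(\rho)$, $S_{T_g}(\rho)$ and $S_{T_g}(\rho^2)$.
As $c_k+d_k\geq0$ and $d_k\geq0$, we have
$$S_f(\rho)\geq A+B-1-2\rho^{-1}(1-C).$$
Direct evaluation gives the following lower bounds.
$$\begin{array}{c|cccc}
p&\rho&A&B&C\\ \hline
17&0.3404&1.134&5.862&0.158\\
19&0.3608&1.113&5.499&0.171
\end{array}$$
Thus $S_f(\rho_{2p})>1.01$ in both cases.

Suppose that $f$ is a Hauptmodul. By Lemma~\ref{fricke}, $\Gamma_f$
contains $\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)$ for
an integer $N$ with $p<N<2p$. We obtain a contradiction by showing that
$p\mid N$.

Let $\mathfrak l$ be a prime of $\overline{\Z}$ above $2$. Replacing $t$
by its part of odd order does not change $f_t$ modulo $\mathfrak l$. So
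$f\equiv T\bmod\mathfrak l$, where $T$ is $T_{17A}$ or $T_{57A}$. The
group $\Gamma_T$ lies in $\Gamma_0(17)+$ or $\Gamma_0(57|3)+$
(see \cite{CN}). Hence the square of the lower left entry of each of its
elements is in $p\Z$.

Let $2^j$ be the $2$-part of a common level of $f$ and $T$, and put
$w=\left(\begin{smallmatrix}1&0\\2^jN&1\end{smallmatrix}\right)$. By the
$q$-expansion principle \cite[VII, 3.12]{DR}, a form of this level which
vanishes modulo $\mathfrak l$ still does so after transformation by an
element of $\Gamma_0(2^j)$. Apply this to $f-T$, multiplied by a power
of the discriminant $\Delta$. We obtain
$T\circ w\equiv f\circ w=f\bmod\mathfrak l$. So $T$ has a pole at
$w\infty$, and there is $\gamma\in\Gamma_T$ such that $\gamma w$ has the
form $\tau\mapsto a\tau+b$ with $a,b\in\Q$. The leading term of
$T\circ w$ is then a root of unity times $q^{-a}$, and the congruence
forces $a=1$. Therefore $\gamma^{-1}$ has lower left entry $\pm2^jN$,
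and $p\mid N$. \epf

These series already arise from the subgroup generated by $g$ and a lift
of $t$ to a $p'$-element. All Sylow subgroups of that group are cyclic.

\section{The primes $5$, $7$, $11$ and $13$}
Here we use the Green ring of a group $\langle h\rangle$ of order $p$
over $K$. Let $B_r$ be the Jordan block of size $r$, and put
$[r]=\sin(r\pi/p)/\sin(\pi/p)$. The rules $B_2B_r=B_{r-1}+B_{r+1}$ for
$r<p$, and $B_2B_p=2B_p$, show that $\theta(B_r)=[r]$ defines a species.
We have $[p]=0$, and $[r]=[p-r]\geq1$ for $0<r<p$. The numbers
$[1],\dots,[(p-1)/2]$ form a basis of the real subfield of
$\Q(\zeta_p)$. So $\theta(U)$ is irrational whenever the module $U$ has
a block of size $r$ with $2\leq r\leq p-2$.

\begin{lemma}\label{rational}
Let $p\geq5$ and let $f$ be a Hauptmodul with coefficients in
$\Q(\zeta_p)$. If $\Gamma_f$ contains
$\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)$, where $N$
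is an integer not divisible by $p^2$, then $f$ has rational
coefficients.
\end{lemma}

\pf The group $GL_2(\mathbb{A}_{\rm fin})$ acts on the right on the
field of modular functions with cyclotomic coefficients, with open
stabilizers \cite[Chapter 6]{Sh}. The subgroup $GL_2(\Q)^+$ acts by
substitution. For $a\in\Z_p^\times$, the element $w={\rm diag}(1,a)$ of
$GL_2(\Q_p)$ acts on the coefficients of $f$ by
$\sigma:\zeta_p\mapsto\zeta_p^a$.

Let $\Sigma$ be the stabilizer of $f$, and put
$\Sigma_p=\Sigma\cap SL_2(\Q_p)$. Since $\Sigma$ is closed and contains
some $\Gamma_0(M)$, the group $\Sigma_p$ contains the upper triangular
matrices of $SL_2(\Z_p)$. By hypothesis it also contains
$\left(\begin{smallmatrix}1&0\\p\Z_p&1\end{smallmatrix}\right)$. So it
contains the standard Iwahori subgroup. Hence it is either $SL_2(\Q_p)$
or one of the three standard parahoric subgroups. In the latter case it
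is the group of elements of determinant $1$ in the $\Z_p$-order that it
spans, and $w$ is a unit of this order.

Each $\gamma\in\Gamma_f$, scaled to lie in $GL_2(\Q)^+$, normalizes
$\Sigma_p$ and its span. In both cases it follows that
$w\gamma w^{-1}\gamma^{-1}\in\Sigma_p$. Thus $f^\sigma=f^w$ is invariant
under $\Gamma_f$, and $f^\sigma=F(f)$ for a rational function $F$ over
$\Q(\zeta_p)$. As $\sigma$ has finite order, $F$ has degree one. Both
series are $q^{-1}+O(q)$, so $f^\sigma=f$. \epf

\begin{theorem}\label{t5}
For $p=5,7,11,13$ there are a subgroup $G\cong C_p\times C_p$ of $\M$
and a species $\phi$ of $A(\Z_pG)$ such that $T_\phi$ is not a
Hauptmodul.
\end{theorem}

\pf Take $g$ of type $5B$, $7B$, $11A$ or $13A$. Then $C_\M(g)$ has a
subgroup $X$ isomorphic to $2.J_2$, $2.A_7$, $M_{12}$ or $L_3(3)$,
respectively. Let $h\in X$ have order $p$, put $G=\langle g,h\rangle$,
and define $\phi$ by Lemma~\ref{tate}, with $\theta$ as above and
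$\alpha=1$. The coefficients $c_k$ of $f=T_\phi$ are non-negative, and
$c_2\geq c_1$ by \eqref{vir}. We claim that, for a suitable $h$, the
number $c_1$ is irrational and exceeds $9$, $4$, $2$ or $2$,
respectively.

For $p\geq7$ the group $\langle h\rangle$ is a Sylow subgroup of $X$,
and $N_X(\langle h\rangle)/\langle h\rangle$ is abelian. By the Green
correspondence \cite[Section 10]{Al}, a simple $KX$-module of dimension
prime to $p$ restricts to $\langle h\rangle$ as the sum of one block and
a free module. We use Proposition~\ref{mm} to find
$U_i=\Ht^i(g,X_2)$.

For $p=13$ we have $U_1=0$, and $U_0$ has dimension $11$ and value $3$
on an involution. The only non-trivial simple module of dimension at
most $11$ has dimension $11$. So $U_0$ is simple and $c_1=1+[11]$.

For $p=11$ we have $U_1=0$, and $U_0$ has dimension $16$ and value $1$
on elements of order $5$. The simple modules of dimension at most $16$
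have dimensions $1,11,11,16$, and all take the value $1$ there. So $U_0$
is simple and $c_1=1+[5]$.

For $p=7$ the modules $U_0$ and $U_1$ have dimensions $5$ and $4$. The
centre of $X$ acts faithfully on $U_1$, and $4$ is the least dimension
of a faithful simple module. So $U_1$ restricts to $B_4$, and
$c_1\geq2+[4]>4$.

For $p=5$ the dimensions are $14$ and $6$. Again $U_1$ is simple and
faithful. The group $X$ is perfect, and $J_2$ has only one non-trivial
simple module of dimension at most $14$, the one in $\Lambda^2U_1$.
Hence $K\oplus U_0$ is either trivial or isomorphic to $\Lambda^2U_1$.
Choose $h$ in the preimage of the second factor of $A_4\times A_5<J_2$.
It commutes with a quaternion group containing the centre of $X$, so
each block occurs in $U_1$ with even multiplicity. Thus $U_1$ restricts
to $2B_3$ or $2B_2+2B_1$. Accordingly $\theta(\Lambda^2U_1)$ is $1+3[2]$
or $4+5[2]$. In every case $c_1\geq1+5[2]>9$.

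In all four cases a block of size between $2$ and $p-2$ occurs, and the
claim follows. At $q=\rho_{p^2}=e^{-2\pi/p}$ the number $q^2+2q^3$
exceeds $0.12$, $0.3$, $0.6$ or $0.8$, respectively. So
$S_f(\rho_{p^2})>1$. If $f$ were a Hauptmodul then Lemma~\ref{fricke},
with $a=0$ and $b=p^2$, and Lemma~\ref{rational} would show that $c_1$
is rational. \epf

\section{The primes $2$ and $3$}
For these primes we show that the tensor powers of $V_2$ have infinitely
many indecomposable summands. The following lemma makes it unnecessary
to know $V_2$ exactly.

\begin{lemma}\label{lattice}
Let $\cO$ be a finite extension of $\Z_p$, let $X$ be a finite group,
and let $L,L'$ be $\cO X$-lattices with the same character. Suppose that
the reduction of $L$ has just one non-trivial composition factor, which
is absolutely simple and occurs once. If $x\in X$ is a $p'$-element and
$\zeta\in\cO$ is different from $1$, then the $\zeta$-eigenspaces of $x$
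in $L$ and $L'$ are isomorphic as $C_X(x)$-lattices.
\end{lemma}

\pf Regard $L$ and $L'$ as lattices in one vector space. Let
$e\in\cO X$ be a primitive idempotent belonging to the non-trivial
factor. Then $eL$ and $eL'$ have rank one, and after scaling $L'$ they
are equal. Now $(L+L')/L$ and $(L+L')/L'$ have only trivial composition
factors, so $x$ acts trivially on them. Hence the $\zeta$-eigenspaces in
$L$, $L+L'$ and $L'$ coincide. \epf

\begin{proposition}\label{wild}
For $p=2,3$ there is a subgroup $E\cong C_p\times C_p$ of $\M$ such that
the tensor powers of the $KE$-module $V_2\otimes K$ involve infinitely
many indecomposables.
\end{proposition}

\pf Write $\Omega$ for the Heller operator. The modules $\Omega^jK$ are
pairwise non-isomorphic, and $\Omega^iK\otimes\Omega^jK$ is the sum of
$\Omega^{i+j}K$ and a projective module.

Let $p=2$ and $\cO=\Z_2[\zeta_{15}]$. The centralizer of an element of
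type $3B$ is $Q.2.Suz$, where $Q=3^{1+12}$. The fixed points of $Q$ form
a summand of $V_2\otimes\cO$ with the character $1+143$ of
$U\otimes U^*$, where $U$ is a lattice of rank $12$ for $6.Suz$
(see \cite{LPWW}). Modulo $2$ this character is $1+1+142$.

An element $x$ of type $5A$ in $6.Suz$ commutes with a subgroup $3.A_6$.
For $1\leq i\leq4$ its $\zeta_5^i$-eigenspace $U_i$ on $U$ has rank $3$,
and the reduction $\bar U_i$ is a faithful simple module for $3.A_6$.
Let $E$ be a four-subgroup of $3.A_6$; its normalizer induces $S_3$ on
it. If $\bar U_1$ were decomposable on $E$, it would have a unique
two-dimensional indecomposable summand. The rank variety of that summand
would be a line in $E\otimes K$ fixed by $S_3$, and there is no such
line. So $\bar U_1$ restricts to an indecomposable of dimension $3$,
that is, to $\Omega^\epsilon K$ with $\epsilon=\pm1$.

The character of $U$ is fixed by $\zeta_{15}\mapsto\zeta_{15}^{-2}$, so
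this automorphism takes the character of $U_1$ to that of $U_3$. Thus
$\bar U_3$ is the dual of the Frobenius twist of $\bar U_1$, and it
restricts to $\Omega^{-\epsilon}K$. Lift $E$ to $Q.2.Suz$. By
Lemma~\ref{lattice}, $U_1\otimes U_3^*$ is a summand of $V_2\otimes\cO$
as an $E$-lattice. Hence $\Omega^{2\epsilon}K$ is a summand of
$V_2\otimes K$, and the result follows for $p=2$.

Let $p=3$. The centralizer of an element of type $2B$ is $Q.Co_1$, where
$Q=2^{1+24}$. The fixed points of $Q$ in $V_2$ have the character of
$S^2(\Lambda)$, where $\Lambda$ is the Leech lattice tensored with
$\Z_3$. Modulo $3$ this character is $1+1+298$. Let $x\in2.Co_1$ be an
involution with fixed lattice $\sqrt2E_8$, and let $\Lambda_+$ and
$\Lambda_-$ be its eigenspaces in $\Lambda$. Its centralizer induces
$W(E_8)'$ on $\Lambda_+$, with kernel a $2$-group \cite{At}. So a
regular subgroup $E\cong C_3\times C_3$ of the Weyl group $S_9$ of
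$A_8\subset E_8$ lifts to this centralizer, and then to $Q.Co_1$. By
Lemma~\ref{lattice}, $\Lambda_+\otimes\Lambda_-$ is a summand of $V_2$
as an $E$-lattice.

The root lattice $A_8$ is the augmentation ideal of $\Z E$. Also
$E_8=A_8+3A_8^*$ and $A_8^*/A_8\cong\Z/9$. It follows that
$$E_8/3E_8=(A_8/3E_8)\oplus(3A_8^*/3E_8).$$
Over $K$ the first summand is the heart
$D={\rm rad}(KE)/{\rm soc}(KE)$. The module $\Lambda_-\otimes K$ is
self-dual of dimension $16$, so its tensor square has a summand $K$.
Hence $D^{\otimes2}$ is a summand of $(V_2\otimes K)^{\otimes2}$.

There is an almost split sequence
$0\to\Omega K\to D\oplus KE\to\Omega^{-1}K\to0$. It splits on tensoring
with any indecomposable module of dimension divisible by $3$
(see \cite[Theorem 3.6]{AC}). One such module is
$Y=KE/{\rm rad}^2(KE)$. Thus $DY=(\Omega K+\Omega^{-1}K)Y$ in the Green
ring modulo projectives, and $\Omega^{2j}Y$ is a summand of
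$(V_2\otimes K)^{\otimes2j}\otimes Y$. Now $Y$ is not free on any
shifted cyclic subgroup, so it has complexity two and the
$\Omega^{2j}Y$ are pairwise non-isomorphic. The result follows. \epf

\begin{theorem}\label{t2}
For $p=2,3$ there is a species $\phi$ of $A(\Z_pE)$ such that $T_\phi$
is not a Hauptmodul.
\end{theorem}

\pf By Proposition~\ref{wild}, the element $v=V_2\otimes K$ of the
countable ring $A(KE)$ satisfies no polynomial equation over $\Q$.
Invert the non-zero elements of $\Z[v]$ and factor out a maximal ideal.
This gives a countable field containing $\Q(v)$, which can be embedded
in $\C$ with $v$ sent to any transcendental number. So $\phi(V_2)$ takes
uncountably many values, whereas there are only countably many
Hauptmoduln. \epf

\section{Arbitrary coefficient rings}
From now on $V_n$ again denotes the $\Z$-lattice. Let
$B=\Z[x_0,x_1,\dots]$. For $F\in B$ write $F(V)$ for the element of a
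Green ring obtained by substituting $V_n$ for $x_n$.

\begin{lemma}\label{change}
Let $R$ be a subring of $\C$ in which $p$ is not a unit. For every
species $\phi$ of $A(\Z_pG)$ there is a species $\phi'$ of $A(RG)$ with
$T_{\phi'}=T_\phi$.
\end{lemma}

\pf Let $\mathfrak p$ be the kernel of $F\mapsto\phi(F(V))$. Suppose
that $F(V)=\sum F_i(V)L_i$ in $A(RG)$, with $F_i\in\mathfrak p$. This
equation involves finitely many matrices, so it holds over a finitely
generated subring $R'$ of $R$.

There is a homomorphism from $R'$ to the ring of integers $\cO$ of a
finite extension of $\Q_p$. Indeed, complete $R'$ at a maximal ideal
containing $p$, extend $p$ to a system of parameters, and factor out the
other parameters. The result is finite over $\Z_p$, and $p$ is not
nilpotent in it.

Extending scalars to $\cO$ and then restricting them to $\Z_p$ gives
$[\cO:\Z_p]F(V)=\sum F_i(V)L_i'$ in $A(\Z_pG)$. Hence $F\in\mathfrak p$.
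Thus $\mathfrak p$ is the contraction of its extension to $A(RG)$, and
so it is the contraction of a prime ideal $\mathfrak P$. The domain
$A(RG)/\mathfrak P$ has cardinality at most that of $\C$. So the given
embedding of the countable ring $B/\mathfrak p$ in $\C$ extends to it.
\epf

\begin{theorem}\label{main}
Let $R$ be a subring of $\C$. The conjecture of Carnahan and Urano holds
over $R$ for all subgroups $G$ of\/ $\M$ if and only if every prime
$p\leq19$ is a unit of $R$. In that case every $T_\phi$ is a
McKay--Thompson series or one of $T_{58a}$, $T_{82a}$. The last two
occur exactly when $29$ and $41$, respectively, are not units of $R$.
\end{theorem}

\pf If some prime $p\leq19$ is not a unit then the conjecture fails, by
Lemma~\ref{change} and Theorems~\ref{t17}, \ref{t5} and~\ref{t2}.

Suppose that all these primes are units, and put $R_0=R\cap\Q$. Consider
the following finitely many series:
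\begin{itemize}
\item the series $T_h$ for $h\in G$;
\item the series $f_t$, where $g\in G$ has prime order
$p\notin R_0^\times$ and $t\in N_G(\langle g\rangle)/\langle g\rangle$.
\end{itemize}
By Theorem~\ref{normalizer}, each is a McKay--Thompson series, or
$T_{58a}$ with $p=29$, or $T_{82a}$ with $p=41$. In particular each has
integer coefficients. Let $\pi_1,\dots,\pi_m:B\to\Z$ be the
corresponding evaluation maps.

Suppose that $\pi_i(F)=0$ for all $i$. Separating the terms of $F$ by
sign, write $F(V)=L-L'$, where $L$ and $L'$ are $R_0G$-lattices. They
have the same character. For each $p\notin R_0^\times$ their $p$-adic
completions are $p$-permutation lattices whose Brauer constructions, at
all $p$-subgroups of $G$, have the same Brauer characters. By Conlon's
theorem \cite[Section 5.5]{Be} these completions are isomorphic. Thus
$L$ and $L'$ are in the same genus, and $L-L'$ is a torsion element of
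$A(R_0G)$ by a theorem of Reiner (see \cite[Theorem 2.2]{CU}).

Now let $\phi$ be a homomorphism to $\C$ from any subring of $A(RG)$
containing the $V_n\otimes R$. We have shown that the prime ideal
$\{F\in B:\phi(F(V))=0\}$ contains $\bigcap_i\ker\pi_i$. So it contains
some $\ker\pi_i$. Since $\pi_i$ has image $\Z$, it follows that $T_\phi$
is the $i$th series in our list, and it is therefore a Hauptmodul.

Finally, if $29$ or $41$ is not a unit then $T_{58a}$ or $T_{82a}$ does
occur, by Theorem~\ref{normalizer} and Lemma~\ref{change}. \epf

None of the groups in Sections~4, 5 and~6 is cyclic. Our results
therefore leave open whether the conjecture holds over every $R$ when
$G$ is restricted to be cyclic.

\end{document}
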